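# Exact solution of discontinuous percolation via suppression of neighboring clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho recently reported a discontinuous percolation transition in bipartite networks whose nodes rewire their links to the smallest neighboring clusters. Simulations and an approximate theory for degree $z=3$ suggested a hybrid transition with $p_c\approx0.623339$, a jump $G_0\approx0.417$, and exponents $\beta=1/2$ and $\tau=3$. We solve this dynamics exactly for every $z\ge3$. The fraction of nodes in macroscopic clusters is the derivative of the optimal value of a matching problem. We prove that it jumps, and that no placement of the same links, even one using global information, delays percolation further. For $z=3$, $p_c\approx0.62444$ and $G_0\approx0.5336$. For every $z\ge3$ we find $\beta=1$, and the finite-cluster distribution at $p_c$ decays faster than any power. With arbitrarily weak random resetting, we also prove that the macroscopic cluster is unique.

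## I. INTRODUCTION

In explosive percolation, links are chosen so as to postpone the formation of a macroscopic cluster [1]. The transition remains continuous if each link is picked irreversibly from a bounded number of random candidates [2].

Cho found that rewiring changes this conclusion. When nodes repeatedly move their links to the smallest neighboring clusters, a discontinuous percolation transition (DPT) occurs on the Bethe lattice [3]. Cho then observed a DPT involving a finite fraction of the nodes in random bipartite networks [4], and studied a version with sequential link addition [5]. The theory in Refs. [4,5] treats neighboring nodes as independent and places the threshold where a nonzero self-consistent solution first appears. It departs from the simulations above the threshold [4], and it does not prove that the transition is discontinuous.

Here we obtain the exact order parameter directly from the dynamics. We show that rewiring minimizes the number of independent cycles, and that this minimum is the value of a matching problem solved by Lelarge [6] and by Leconte, Lelarge, and Massoulié [7]. The threshold is therefore set by a counting condition, like the thresholds for cuckoo hashing [8] and for avoiding a giant component offline [9]. We also borrow the idea that local balancing can reach a global optimum [10], the ghost field [11], and local modification arguments [12,13].

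Section II defines the model. Section III derives the order parameter and the threshold, Sec. IV treats the cluster size distribution, and Sec. V discusses the results. Appendix A proves the statements about macroscopic clusters, Appendix B covers Poisson and scale-free networks, and Appendix C compares our results with the earlier theory.

## II. MODEL

The network $H$ is a uniformly random simple $z$-regular bipartite graph, $z\ge3$, with partitions $A$ and $B$ of $N/2$ nodes each. Node $a\in A$ holds $n_a$ occupied links. The $n_a$ are independent copies of $n\sim\mathrm{Bin}(z,p)$, with $0<p<1$ and $q=1-p$. The initial positions of these links are arbitrary, which includes the independent occupation used in Ref. [4]. Clusters are the components formed by occupied links.

For neighbors $u,v$ in $H$, let $s_u(v)$ be the size of the cluster of $v$ when all links of $u$ are vacant. At each step a uniformly random $a\in A$ applies the suppression rule [4]:

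(i) It vacates its links.

(ii) It reads $s_a(b)$ for each neighbor $b$.

(iii) It occupies the $n_a$ links with the smallest values, breaking ties uniformly at random.

The dynamics need not come to rest [5], so we define the steady state by a time average. We observe the system at a uniformly random step $t\in\{0,\dots,T-1\}$, where $T/N\to\infty$ at any rate as $N\to\infty$. Let $G_\ell$ be the fraction of nodes in clusters of more than $\ell$ nodes. Error terms $o(N)$ are meant in expectation, and a property is *negligible* if it holds for $o(N)$ nodes.

We also allow *resetting*: with probability $\varepsilon$, the selected node instead redraws each of its links as occupied with probability $p$. This preserves the joint law of $H$ and $(n_a)$. Except in Appendix A 3, $\varepsilon$ is zero, as in Ref. [4], or tends to zero as $N\to\infty$.

We use three standard properties of $H$, which hold with high probability [14]:

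- **(H1)** Only $o(N)$ nodes lie on cycles of any fixed length.
- **(H2)** For each $\eta>0$ there is $\delta>0$ such that any $k\le\delta N$ nodes span at most $(1+\eta)k$ links.
- **(H3)** For each $\eta>0$ there is $r$ such that all but $\eta N$ nodes lie within distance $r$ of any set of at least $\eta N$ nodes.

The *cycle rank* of a graph is its number of links, minus its number of nodes, plus its number of components. By (H1) and (H2), connected sets of at most $\delta N$ nodes that cover each node a bounded number of times have total cycle rank $O(\eta N)+o(N)$. If the sets have size $o(N)$, the total is $o(N)$. We call this property *sparsity*.

## III. DISCONTINUOUS PERCOLATION OF MACROSCOPIC CLUSTERS

For $x\in[0,1]$, put $R(x)=1-(1-x)^{z-1}$ and

$$
\Phi(x)=\Pr[\mathrm{Bin}(z-1,1-R)\le n-2],\qquad
F(x)=z\int_0^x[\Phi(y)-y]\,R'(y)\,dy, \tag{1}
$$

where the binomial variable is independent of $n$. Let $x_*$ be the largest global maximizer of $F$. At $x=x_*$, define

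$$
P_\infty=\Pr[\mathrm{Bin}(z,1-R)\le n-1],\quad Q_\infty=1-(1-x)^z,\quad G(p)=\frac{P_\infty+Q_\infty}{2}. \tag{2}
$$

Let $p_c=\sup\{p:\max F=0\}$. We prove the following for every $z\ge3$, with all limits in probability.

**(a) Order parameter.** For every $p$, $G_L\to G(p)$ as $N\to\infty$ and then $L\to\infty$. For $p\ne p_c$, $G_\ell\to G(p)$ whenever $1\ll\ell\ll N$. Thus $G(p)$ is the fraction of nodes in macroscopic clusters.

**(b) Discontinuity.** We have $0<p_c<(z-1)^{-2/z}$ and

$$
G(p)=\begin{cases}0,&p<p_c,\\ G_0+G_1(p-p_c)+O((p-p_c)^2),&p\ge p_c,\end{cases} \tag{3}
$$

with constants $G_0>0$ and $0<G_1<\infty$.

**(c) Optimality.** For $p>p_c$, with high probability every configuration with the given $(n_a)$ contains a cluster of size proportional to $N$.

**(d) Single cluster.** With resetting and $p\ne p_c$, the fraction of nodes in the largest cluster tends to $G(p)$ as $N\to\infty$ and then $\varepsilon\to0^+$.

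### A. A potential for the dynamics

Fix a scale $L$. Put $f(s)=(L-s)_+$, where $y_+=\max(y,0)$, and let $\Psi=\sum_Cf(|C|)$, summed over clusters. Joining two clusters of sizes $m$ and $s$ lowers $\Psi$ by

$$
\gamma(m,s)=f(m)+\min\{m,f(s)\}\in[0,L]. \tag{4}
$$

Hence one step changes $\Psi$ by at most $zL$. At scale $L$, we call $a\in A$

- *unsatisfied* if it has an occupied link with $s_a\ge L$ and a vacant link with $s_a<L$;
- *absorbing* if it has two occupied links with $s_a\ge L$ and a vacant link with $s_a\le L/2$;
- *looped* if a vacant link leads to a node $b$ with $s_a(b)<L$ that, after step (i), shares its cluster with another neighbor of $a$.

An update is a sequence of swaps. Each swap vacates a link of value $s$ and then occupies a previously vacant link of value $s'\le s$. Let $m$ be the size of the cluster of $a$ between these two operations.

Vacating raises $\Psi$ by at most $\gamma(m,s)$. If $a$ is not looped, occupying lowers $\Psi$ by exactly $\gamma(m,s')$. This holds even if the new neighbor is already in the cluster of $a$, since then $m\ge s'\ge L$ and $\gamma=0$. As $\gamma$ is nonincreasing in $s$, no swap raises $\Psi$.

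If $a$ is unsatisfied, we can order the swaps so that the first has $s\ge L>s'$. It lowers $\Psi$ by at least $\min(m,L-s')\ge1$. If $a$ is absorbing, we can also arrange $m\ge L$ and $s'\le L/2$, so the decrease is at least $L/2$.

Let $u_{\rm uns}$, $u_{\rm abs}$, and $u_{\rm loop}$ be the steady-state probabilities that the selected node has these properties. Summing the expected changes over $T$ steps and using $0\le\Psi\le NL$ gives

$$
\max\Big\{\frac{u_{\rm uns}}{L},\frac{u_{\rm abs}}2\Big\}\le\frac NT+(z+1)(u_{\rm loop}+\varepsilon). \tag{5}
$$

A looped node lies on a cycle of $H$ of length at most $L$. By (H1), unsatisfied nodes are therefore negligible at every fixed scale.

### B. Mapping to a matching problem

Mark each node independently with probability $h$, the ghost field. Write $\xi_v=1$ for a marked node and $\xi_v=0$ otherwise. Assign capacities

$$
w_a=(n_a-1+\xi_a)_+\quad(a\in A),\qquad w_b=1-\xi_b\quad(b\in B).
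$$

A *matching* is a set of links of $H$ with at most $w_v$ links at each node $v$. The *deficiency* $\Delta_h$ is $\sum_aw_a$ minus the size of a largest matching. It does not depend on where the occupied links are placed.

Let $c$ be the cycle rank of the occupied graph, and let $m_C$ be the number of marks in a set $C$. Every configuration satisfies

$$
\Delta_h\le c+\sum_C(m_C-1)_+ . \tag{6}
$$

To see this, take a spanning tree of each cluster $C$ with at least two nodes. Root it at a marked node if there is one, and at a node of $B$ otherwise. Match every unmarked nonroot node of $B$ to its parent. This respects all capacities. If $C$ has $e$ occupied links, the unused capacity in $C\cap A$ is $e-|C|+m_C+\mathbf 1_{m_C=0}$. This is the cycle rank of $C$ plus $(m_C-1)_+$, which proves Eq. (6).

For a lower bound, let $W$ be any set of nodes, and let $\partial W$ count the links of $H$ from $A\cap W$ to $B\setminus W$. A matched link at $A\cap W$ either ends in $W$ or is counted by $\partial W$. Hence

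$$
\Delta_h\ge\sum_{a\in A\cap W}w_a-\sum_{b\in B\cap W}w_b-\partial W. \tag{7}
$$

Given any $\ell\to\infty$, choose $L\to\infty$ with $L^2\le\ell$ so that three properties are negligible: being unsatisfied at scale $L$, lying on a cycle of length at most $L^2$, and lying in a cluster of size in $[L,L^2]$. The first two hold for all sufficiently slowly growing $L$. The third then follows by the pigeonhole principle applied to disjoint intervals $[L,L^2]$.

Let $W$ be the union of the clusters larger than $L^2$. Every $a\in A\cap W$ has an occupied link with $s_a\ge L$. Unless $a$ is unsatisfied, all its neighbors lie in clusters of size at least $L$. Thus $\partial W=o(N)$.

The difference of the two sums in Eq. (7) is the number of occupied links in $W$, minus $|W|$, plus $m_W$. There are $o(N)$ clusters in $W$, and the cycle rank outside $W$ is $o(N)$. Therefore

$$
\Delta_h\ge c+m_W-o(N). \tag{8}
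$$

At $h=0$, Eqs. (6) and (8) give $c=\Delta_0+o(N)$. To leading order, the steady state has the smallest possible cycle rank.

Write $d(h)=\lim 2\Delta_h/N$, a limit we evaluate next. Average Eqs. (6) and (8) over the marks, using $\mathbb E(m_C-1)_+\le\min\{h|C|,h^2|C|^2/2\}$. For every fixed $K$ and $h>0$,

$$
G_\ell-o(1)\le\frac{d(h)-d(0)}{2h}\le G_K+\frac{hK}2+o(1). \tag{9}
$$

The order parameter is thus $d'(0^+)/2$.

Theorem 1 of Ref. [7] gives the largest matching in bipartite graphs that converge locally to a two-type Galton–Watson tree, with capacities of finite mean. For unit link capacities and our $w_v$, it states that the largest matching per node of $A$ converges to the minimum of

$$
\mathbb E\min\{w_a,\mathrm{Bin}(z,1-R)\}+(1-h)\Pr[\mathrm{Bin}(z,x)\ge2]
$$

over the solutions $(x,R)$ of

$$
1-R=(1-h)(1-x)^{z-1},\qquad x=\Phi_h(x):=\Pr[\mathrm{Bin}(z-1,1-R)<w_a]. \tag{10}
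$$

Use the first equation to define $R$ for every $x$, and set

$$
F(x,h)=\mathbb E[w_a-\mathrm{Bin}(z,1-R)]_+-(1-h)\Pr[\mathrm{Bin}(z,x)\ge2]. \tag{11}
$$

The first term has $R$-derivative $z\Phi_h$, so $\partial_xF=z(\Phi_h-x)\,\partial_xR$. In particular, $F(x,0)$ is the function in Eq. (1). Since $0\le\Phi_h\le1$, every maximizer on $[0,1]$ solves $\Phi_h(x)=x$, even at an endpoint. Hence $d(h)=\max_xF(x,h)$.

By the envelope theorem, $d'(0^+)$ is the largest value of $\partial_hF(x,0)$ over the maximizers of $F$. Differentiating Eq. (11) gives

$$
\partial_hF(x,0)=\Pr[\mathrm{Bin}(z,1-R)\le n-1]+z\Phi(x)(1-x)^{z-1}+\Pr[\mathrm{Bin}(z,x)\ge2].
$$

When $\Phi(x)=x$, this equals $P_\infty+Q_\infty$, which increases with $x$. Thus $d'(0^+)=2G(p)$, proving the first part of (a). Marking only one partition shows in the same way that $P_\infty$ and $Q_\infty$ are the separate fractions for $A$ and $B$.

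For $p>p_c$ we have $d(0)>0$, so by Eq. (6) every configuration has cycle rank of order $N$. By sparsity, for small $\delta$ most of it lies in the at most $1/\delta$ clusters larger than $\delta N$. One cluster therefore has cycle rank of order $N$, which proves (c). Appendix A proves the second part of (a) and statement (d).

### C. Threshold and jump

Differentiating Eq. (1) gives

$$
\Phi'(x)=(z-1)^2p^z(1-R)^{\frac{z-2}{z-1}}\sum_{m=0}^{z-2}\binom{z-2}m\binom zm\Big(\frac{qR}p\Big)^m(1-R)^{z-2-m}. \tag{12}
$$

Thus $\Phi'(0)=1$ at $p_1=(z-1)^{-2/z}$. At $R=0$,

$$
\frac{d\ln\Phi'}{dR}=z(z-2)\Big(\frac qp-\frac1{z-1}\Big),
$$

which is positive for $p<1-1/z$. This range contains $p_1$, because $p_1^z\le1/4<8/27\le(1-1/z)^z$. At $p_1$ we therefore have $\Phi(x)>x$ for small $x>0$, so $\max F>0$ and $p_c<p_1$. For small $p$, $\Phi'<1$ everywhere, so $p_c>0$.

For $x>0$, both $\Phi$ and $F$ increase strictly with $p$. Hence $x_*=0$ for $p<p_c$. Now fix $p'\in(p_c,p_1)$. There is $x_0>0$ such that $F<0$ on $(0,x_0]$ for all $p\le p'$. So $x_*>x_0$ for $p_c<p\le p'$, and by continuity $x_*\ge x_0$ at $p_c$. This proves $G_0>0$.

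The polynomial $\sum_m\binom{z-2}m\binom zmy^m$ has only negative real zeros. They are the images of the zeros of the Jacobi polynomial $P^{(0,2)}_{z-2}(t)$ under $y=(t-1)/(t+1)$. The sum in Eq. (12) is therefore a product of positive affine functions of $R$, and $\ln\Phi'$ is strictly concave in $R$.

Let $p\ge p_c$. Since $F(x_*)\ge0$, we have $\Phi(y)>y$ for some $y\in(0,x_*)$. The mean value theorem gives $y_1<y_2<x_*$ with $\Phi'(y_1)>1>\Phi'(y_2)$. By concavity, $\Phi'<1$ on $[y_2,1]$. Thus $x_*$ is the largest fixed point of $\Phi$, and

$$
\rho:=\Phi'(x_*)<1\qquad\text{for all }p\ge p_c. \tag{13}
$$

The implicit function theorem makes $x_*$ analytic on $[p_c,1)$, with $dx_*/dp=\partial_p\Phi/(1-\rho)\in(0,\infty)$. This completes (b) and gives $\beta=1$.

For $z=3$, put $\kappa=p^2(3-4p)$. Then

$$
\Phi=2p^3R+\kappa R^2,\qquad F=3p^3R^2+\kappa R^3-3x^2+2x^3 .
$$

With $y=2-x$, the threshold conditions $\Phi=x$ and $F=0$ become $2p^3y+\kappa xy^2=1$ and $3p^3y^2+\kappa xy^3=2y-1$. Writing $u=1/y$, they give $p^3=u(1-u)$ and $\kappa=u^3$. Hence

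$$
p_c=\frac{3(1-u)}{(2-u)^2},\qquad u(2-u)^6=27(1-u)^2. \tag{14}
$$

The ratio $u(2-u)^6/(1-u)^2$ increases on $(1/2,1)$, so the root there is unique: $u\approx0.580717$. It yields

$$
p_c\approx0.62444,\quad P_\infty\approx0.4436,\quad Q_\infty\approx0.6236,\quad G_0\approx0.5336 .
$$

## IV. CLUSTER SIZE DISTRIBUTION

Let $n_s$ be any limit point, as $N\to\infty$, of the expected number of clusters of size $s$ per node. We show that for $p\ge p_c$, including $p=p_c$,

$$
\sum_{s>L}sn_s=O(L^{-\alpha})\qquad\text{for every }\alpha>0. \tag{15}
$$

This excludes $n_s\propto s^{-\tau}$ for any $\tau$.

On the infinite $z$-regular tree, consider the recursion

$$
Y_{b\to a}=1+\sum_{a'\ne a}X_{a'\to b},\qquad
X_{a\to b}=1+\big[\text{sum of the }(n_a-1)_+\text{ smallest }Y_{b'\to a},\ b'\ne b\big], \tag{16}
$$

started from $X=\infty$. The iterates decrease to a limit that satisfies Eq. (16). After $k$ iterations, $X$ is infinite with probability $\Phi^{\circ k}(1)$, which decreases to $x_*$. Its finite values are at most $z^{2k}$.

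Fix $k$. By (H1) and Sec. III A, all but $o(N)$ nodes have a tree neighborhood of radius $2k+2$ in which no node is unsatisfied at any scale up to $z^{2k+2}$. Each node of $A$ in this neighborhood occupies its smallest links, with sizes truncated at that scale. By induction on the iterations, $Y_{b\to a}$ bounds $s_a(b)$, and $X_{a\to b}$ bounds the number of nodes that an occupied link $ab$ attaches to $b$.

The cluster of $b$ therefore has at most $Z_b=1+\sum_aX_{a\to b}$ nodes. The cluster of $a$ has at most $Z_a$ nodes, where $Z_a$ is one plus the sum of the $n_a$ smallest $Y_{b\to a}$. As $k\to\infty$, a random node has $Z=\infty$ with probability exactly $G(p)$. Since $\sum_ssn_s=1-G(p)$ by (a),

$$
\sum_{s>L}sn_s\le\Pr[L<Z<\infty].
$$

A finite $Z$ is at most a constant plus a bounded number of finite $X$'s. It thus suffices to bound $\pi(s)=\Pr[s<X<\infty]$. By Eq. (13), $\pi(z^{2k})\le\Phi^{\circ k}(1)-x_*$ decays exponentially in $k$. Hence $\pi(s)=O(s^{-\alpha})$ for some $\alpha>0$.

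We now double this exponent. The variable $X$ is a nondecreasing function of $M=(z-1)^2$ independent copies $X_i$. When finite, it is at most $z$ plus the sum of the finite $X_i$. Fix $\eta\in(0,1)$, put $\theta=\eta/(2M)$, and let $s\ge2z/\eta$.

If $s<X<\infty$, some $X_i$ lies in $(\theta s,\infty)$. If only one does, then $X_i>(1-\eta)s$. Moreover, that input is pivotal: setting $X_i=\infty$ must make $X$ infinite, since otherwise $X\le z+M\theta s\le\eta s$. Being pivotal does not depend on $X_i$, and the probabilities of being pivotal sum to $\Phi'(x_*)=\rho$. Therefore

$$
\pi(s)\le\rho\,\pi((1-\eta)s)+M^2\pi(\theta s)^2. \tag{17}
$$

Choose $\eta$ with $\rho'=\rho(1-\eta)^{-2\alpha}<1$. Then $\varphi(s)=s^{2\alpha}\pi(s)$ satisfies $\varphi(s)\le\rho'\varphi((1-\eta)s)+O(1)$, so it is bounded. Repeating this doubling proves Eq. (15).

A diverging scale does appear below $p_c$. There Eq. (6) and $c=o(N)$ give, for the mean cluster size,

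$$
\chi=\frac1N\sum_C|C|^2\ge\frac{d(h)}{h^2}-o(1).
$$

Evaluating Eq. (11) at $x=x_*(p_c)$ gives $d(h)\ge2G_0h-O(h^2+p_c-p)$. Taking $h$ to be a large multiple of $p_c-p$ shows that $\chi\ge\text{const}/(p_c-p)$ as $p\to p_c^-$.

## V. DISCUSSION

At a fixed point of $\Phi$, Eq. (11) can be rewritten as

$$
F=\mathbb E\big[(n-1)\,\mathbf 1_{\mathrm{Bin}(z,1-R)\le n-1}\big]-Q_\infty .
$$

This is the number of links minus the number of nodes in the putative macroscopic phase, in units of $N/2$. When a nonzero self-consistent solution first appears, $F$ is negative, so the phase has too few links to be connected. Percolation starts only when $F$ reaches zero. The solution is already stable at that point, which is why $\beta=1$ and the finite clusters are not critical.

The steady state does not depend on the initial placement of the links, so it shows no hysteresis. By (c), a rule that compares only $z$ cluster sizes reaches the best threshold available to any strategy.

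For $\varepsilon=0$, our results determine the threshold and the total size of the macroscopic clusters, but they do not prove that there is only one such cluster. Uniqueness in that case is assumed in the theory of Ref. [4] and supported by its simulations. We prove it only under arbitrarily weak resetting. The exact rate at which $\chi$ diverges also remains open.

## APPENDIX A: ANALYSIS OF THE MACROSCOPIC CLUSTERS

### 1. Local changes preserve negligibility

A *possible step* is any outcome of the suppression rule. If $\varepsilon>0$ is fixed, any outcome of a reset is also a possible step. Let $E$ be a negligible property, and fix $r$ and $k$. We claim that the following property of a node $v$ is also negligible: some sequence of at most $k$ possible steps within distance $r$ of $v$ creates property $E$ within distance $r$ of $v$.

Condition on $H$. Let $\omega_t$ be the configuration, $a_t$ the selected node, and $S$ the Shannon entropy. Given $(\omega_{t+1},a_t)$, there are at most $2^z$ choices for $\omega_t$. Since $a_t$ is independent of $\omega_t$,

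$$
S(\omega_t)+S(a_t)\le S(\omega_{t+1},a_t)+z\ln2 .
$$

The mutual information thus obeys $I(\omega_{t+1};a_t)\le z\ln2+S(\omega_{t+1})-S(\omega_t)$. Its time average is at most $z\ln2+O(N/T)$.

Let $\mu$ be the probability that $a_t$ has property $E$ in $\omega_{t+1}$. Let $\nu\to0$ be the same probability for an independent uniform node of $A$. The data-processing inequality gives

$$
\mu\ln(1/\nu)\le(z+1)\ln2+o(1),
$$

so $\mu\to0$. Given the selected node, each possible step has probability bounded below. Hence the nodes that can acquire $E$ by one step of their own are negligible. Bounded neighborhoods of negligible sets are negligible, so the claim follows by induction on $k$.

### 2. Absence of intermediate cluster sizes

By Eq. (9), it remains to prove $G_\ell\ge G(p)-o(1)$ for $p>p_c$ and $\ell=o(N)$. We will find a set $W$ inside the large clusters such that the rest of the network can be wired with almost no cycles, and then bound $|W|$ from below.

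*Twigs.* Call a cluster *small* if it has at most $z\ell$ nodes. In any other cluster, a *twig* is a component of fewer than $\ell$ nodes left by deleting one node, its *base*. Two twigs are nested or disjoint. Otherwise each would contain the base of the other, and together they would cover the cluster. The small clusters and maximal twigs are thus disjoint *pieces*. The remaining nodes form the *skeleton*.

A node that is looped at scale $\ell$ closes a cycle of $H$ inside one piece enlarged by its neighbors. This cycle contains a vacant link at that node and no vacant link at any other node of $A$. Different looped nodes therefore give linearly independent cycles, and sparsity shows that there are $o(N)$ of them. By Eq. (5), absorbing nodes are negligible at every scale that is $o(N)$.

*Choice of scale.* We may enlarge $\ell$, since this only lowers $G_\ell$. By the pigeonhole principle, choose $\ell$ and $\lambda\to\infty$ with $\lambda^2\ell=o(N)$ so that only $o(N)$ pairs of neighbors have $\ell\le s_u(v)\le\lambda^2\ell$. Call such pairs *borderline*. Call an occupied link of $a\in A$ *heavy* if $s_a\ge\lambda\ell$.

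*Pruning.* For each maximal twig together with its base, choose an occupied spanning tree rooted at the base. A twig node of $A$ is *regular* if all its occupied links belong to this tree, so that it has one parent and $n_a-1$ children. By sparsity, only $o(N)$ twig nodes of $A$ are not regular.

Let $U_0$ be the union of the small clusters. Obtain $U_{k+1}$ from $U_k$ by adding every regular node with a neighbor in $U_k$, together with its children. We claim that, for fixed $k$, only $o(N)$ skeleton nodes $a^*\in A$ have a neighbor in $U_k$.

We may assume that no borderline pair lies within distance $2k+2$ of $a^*$. The parent link of each nearby regular node has $s_a\ge(z-1)\ell$, so it is heavy. The node $a^*$ has a heavy link, to $b$ say, because its cluster is not small. It also has a second one. Otherwise $s_b(a^*)\le z\ell$, hence $s_b(a^*)<\ell$, and $a^*$ would lie in a twig.

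By construction there is a path $b_0,a_1,b_1,\dots,a_j,b_j,a^*$ in $H$ with $j\le k$, where $b_0\in U_0$ and each $b_i$ is a child of the regular node $a_i$. We treat $a_1,\dots,a_j$ in turn. Before treating $a_i$ we maintain three conditions:

- The clusters that were not small have only lost parts of twigs, each detached by cutting a single link.
- The detached nodes and the nodes of $U_0$ lie in clusters of size $O(\ell)$.
- The node $b_{i-1}$ is detached or belongs to $U_0$.

At most $k\ell$ nodes are detached. So the heavy links of nearby remaining nodes stay heavy, and their other occupied links keep $s_a<\ell$.

If $a_i$ is already detached, so is $b_i$, and we do nothing. Otherwise the link $a_ib_{i-1}$ is vacant. If $a_i$ has two heavy links, it is absorbing at scale $\lambda\ell$, and we stop. If it has only one, we update it. Its children and $b_{i-1}$ supply $n_{a_i}$ links of value $O(\ell)$, so it gives up its parent link and occupies only links of value $O(\ell)$. This detaches $a_i$ and $b_i$ and preserves the three conditions.

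If we never stop, $a^*$ ends with two heavy links and a vacant link to $b_j$ of value $O(\ell)$, so it is absorbing. In either case, at most $k$ nearby steps produce an absorbing node. Appendix A 1 now proves the claim.

For any $K$, some $k\le K$ has $|U_{k+1}\setminus U_k|\le N/K$. Let $K\to\infty$ slowly, put $U=U_k$, and let $W$ be its complement. A node of $A\cap W$ with a neighbor in $U$ lies in the skeleton, is not regular, or belongs to $U_{k+1}$. Hence

$$
\partial W=o(N),\qquad |W|\le NG_\ell. \tag{A1}
$$

Define a configuration on $U$ as follows. Keep the links in $U_0$. Join each added regular node to its children and to the neighbor that caused its addition. Every $a\in A\cap U$ then has all its $n_a$ links inside $U$. We have only attached trees to $U_0$, so the cycle rank is $o(N)$.

*Thinning.* Fix $p'<p$. Keep each occupied link independently with probability $p'/p$, using the new links for $a\in U$ and the original ones for $a\in W$. The resulting numbers $n_a'$ define the model at $p'$.

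Every local weak limit of finite forests of bounded degree is a tree with at most two ends [15, Theorem 6.2]. Independent link deletion leaves no infinite cluster in such a tree. Hence the expected number of nodes of $U$ in thinned clusters larger than $K$ is at most $\zeta(K)N+o(N)$, where $\zeta(K)\to0$.

Let $\Delta'_h(W)$ and $\Delta'_h(U)$ be the deficiencies of the two induced subnetworks in the thinned model. Restricting a matching to $W$ gives $\Delta_0'\ge\Delta'_0(W)-\partial W$. Each mark raises a deficiency by at most one, so

$$
\Delta'_h\le\Delta'_0(W)+m_W+\Delta'_h(U).
$$

Bound the last term by Eq. (6), average over the thinning and the marks, and use Eq. (A1). This gives

$$
\frac{d_{p'}(h)-d_{p'}(0)}{2h}\le G_\ell+\zeta(K)+\frac{hK}2+o(1).
$$

Letting $h\to0$ and then $K\to\infty$ yields $G_\ell\ge G(p')-o(1)$. Since $G$ is continuous above $p_c$, letting $p'\uparrow p$ completes the proof of (a).

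### 3. Uniqueness under resetting

Fix $\varepsilon>0$ and $p>p_c$, and put $L=\sqrt N$. A *long bridge* is an occupied link whose removal splits its cluster into two parts larger than $L$. We first show that only $o(N)$ long bridges are joined to an occupied cycle by an occupied path of bounded length.

A *blob* is a 2-edge-connected component of the occupied graph that contains a cycle. Blobs are disjoint, so by (H1) there are $o(N)$ of them. An *exit* of a blob is an incident bridge with more than $L$ nodes beyond it. After the blobs are contracted, the long bridges form a forest with at most $N/L$ leaves. If a blob has two or more exits, they are all long bridges. The number of exits is therefore at most twice the number of blobs plus $N/L$, which is $o(N)$. Every long bridge of the stated kind lies within bounded distance of an exit, which proves the assertion.

By the proof of (c), some cluster $C^*$ has cycle rank of order $N$. It thus has order $N$ nodes on cycles. By (H3), all but $\eta N$ nodes lie within some distance $r$ of these nodes.

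Suppose such a node $v$ belongs to another cluster larger than $L$. Starting from a cycle of $C^*$, occupy the links of a shortest path to $v$ one at a time. Each of these changes is a possible reset. The first link that joins $C^*$ to another cluster larger than $L$ is a long bridge of the stated kind. By Appendix A 1, such nodes $v$ are negligible. Since $\eta$ is arbitrary, the largest cluster contains $NG_{\sqrt N}-o(N)$ nodes.

Statement (a) holds along every sequence with $\varepsilon\to0$. Hence $G_{\sqrt N}\to G(p)$ as $N\to\infty$ and then $\varepsilon\to0^+$, which proves (d) for $p>p_c$. For $p<p_c$, the largest cluster has at most $NG_{\sqrt N}+\sqrt N$ nodes, and (d) follows directly.

## APPENDIX B: POISSON AND SCALE-FREE DEGREE DISTRIBUTIONS

Sections III A and III B extend to networks that converge locally to a two-type Galton–Watson tree with mean degree $z$ and have uniformly integrable degrees. These include the Poisson and scale-free networks of Ref. [4]. A step at $a$ now changes $\Psi$ by at most $L\deg(a)$, and any $o(N)$ nodes carry $o(N)$ links. Nodes of degree above $L\to\infty$ are negligible. The proof of Eq. (9) is otherwise unchanged.

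Let $g_0$ be the degree generating function of $B$, and put $g_1=g_0'/z$. Equations (1) and (2) then hold with

$$
R=1-g_1(1-x),\qquad Q_\infty=1-g_0(1-x).
$$

In the binomial variables and in the law of $n$, $z$ is replaced by the degree of a node of $A$. This degree is size-biased in $\Phi$ and unbiased in $P_\infty$. In this appendix $G$ denotes the fraction of nodes outside finite clusters, as in the first part of (a).

For Poisson degrees, $R=1-e^{-zx}$. Put $a=zp$ and $b=zq$. Then $z\Phi=a\Pr[D\ge1]+b\Pr[D\ge2]$, where $D$ is the difference of independent Poisson variables with means $aR$ and $b(1-R)$. Expanding gives

$$
z\Phi=a^2e^{-b}\Big[R+\frac{3b+ab-a}2R^2\Big]+O(R^3),\qquad zx=R+\frac{R^2}2+O(R^3).
$$

The solution $x=0$ loses stability at $b=2\ln a$, that is, at $z=a+2\ln a$. The argument for $G_0>0$ in Sec. III C applies if $3b+ab-a>1$ at this point. This condition reads $2(3+a)\ln a>1+a$, and it holds for all $z>1.843$. The transition is therefore discontinuous throughout that range, including the case $z=3$ simulated in Ref. [4].

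For scale-free networks with degree exponent in $(2,3]$, the second moment diverges, so $R/x\to\infty$ as $x\to0$. Nodes of degree at least two with all links occupied give $\Phi\ge\text{const}\cdot R$. Hence $\max F>0$ and $G(p)>0$ for every $p>0$, so $p_c=0$. The abrupt rise near $p=0.38$ reported for exponent $2.5$ [4] may be a later jump, but it is not the onset of percolation.

## APPENDIX C: COMPARISON WITH THE PREVIOUS THEORY

| $z=3$ | Approximate theory [4] | Exact solution |
|---|---|---|
| Closure | $x=pP_\infty$ | $x=\Phi(x)$ |
| Threshold condition | a nonzero solution appears | $F(x_*)=0$ with $x_*>0$ |
| $p_c$ | 0.623339 | 0.62444 |
| $G_0$ | 0.417456 | 0.5336 |
| $\beta$ | $1/2$ | $1$ |
| $n_s$ at $p_c$ | $\propto s^{-3}$ | decays faster than any power |

The expression for $P_\infty$ in terms of $R$ is the same in both theories. At the exact threshold, $pP_\infty\approx0.2770$ and $x_*\approx0.2780$, so the closure of Ref. [4] is very accurate there. The larger differences come from the threshold condition. The solution has infinite slope where it first appears, so a shift of only $10^{-3}$ in $p_c$ raises the jump by more than a quarter and removes the square-root singularity.
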